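\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}

\title{Concentration and periodic solutions for a semilinear equation
with fractional Laplacian: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of the problem}

Fix $n\ge2$, $s\in(0,1)$ and a subcritical exponent
$2<q<2^*_s=\dfrac{2n}{n-2s}$. This note deals with periodic solutions of
\begin{equation}\label{eq:main}
(-\Delta)^su+u=|u|^{q-2}u\qquad\mbox{in }\R^n,
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

Nazarov and Shcheglova \cite{NS} constructed such solutions by adapting a
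scheme that Lerman, Naryshkin and Nazarov \cite{LNN} had developed for
$s=1$. One minimizes the Sobolev quotient of the spectral fractional Neumann
Laplacian in a polyhedron and then reflects the minimizer in the faces. Two
theorems carry the construction:
\begin{itemize}
\item minimizers in expanding domains concentrate at exactly one point
(the Concentration Theorem, \cite[Theorem 4.2]{NS});
\item the reflected minimizer, properly normalized, is a positive solution
of \eqref{eq:main} (\cite[Theorem 5.1]{NS}).
\end{itemize}
Both proofs in \cite{NS} use the Stinga--Torrea extension. The first combines
it with the concentration-compactness principle \cite{L}, four lemmas on
cutting off and transferring mass, and a separate theorem excluding vanishing.
The second also uses the Caffarelli--Silvestre extension, bootstraps in
Lebesgue and H\"older spaces, and a boundary point principle for a degenerate
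equation.

We prove both theorems in full without these tools. Concentration follows
from one inequality, \eqref{eq:key}, which rules out vanishing and splitting
together. It gives a rate that does not depend on the domain, for the Neumann
and Dirichlet conditions alike. For the second theorem, we test the
Euler--Lagrange equation with symmetrized exponentials and obtain a
convolution equation on a torus. Its kernel is positive, and a single
splitting of this kernel gives both continuity and infinite smoothness.

\medskip

The ingredients have the following sources. Inequality \eqref{eq:key} is a
version of the lemma of Lions \cite[Part 2, Lemma I.1]{L}. The usual proof by
summation over cubes loses a constant factor and therefore excludes only
vanishing. We use instead the IMS localization formula with a continuous
family of cutoffs (cf.\ \cite[Section 5]{FG}), and then the factor tends to
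$1$ as the radius grows. The closest arguments we know are in
\cite{FLRV,BVV}, where sliding partitions of unity yield lower bounds for
Sobolev-type constants in the local case.

Symmetrized exponentials are classical Neumann eigenfunctions \cite{Be,KP};
for related reflection principles see \cite{MS}. In dimension one, the
periodic Green function has already been used to prove positivity of
solutions, see \cite{LP} and the references there. Lemma~\ref{l:reg} joins a
splitting of Brezis--Kato type \cite{BK}, in the form of regularity lifting
\cite{CL}, with the parameter trick of Angenent \cite{An}, applied to
translations as in \cite{EPS}. Our contribution is to combine these devices
into short proofs. We do not revisit the location of the concentration point
or the breather, quasi-periodic and radial solutions studied in \cite{NS}.

\medskip

Section~\ref{S:basic} collects definitions and classical facts.
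Section~\ref{S:cut} contains the cutoff estimate, from which the Concentration
Theorem is derived in Section~\ref{S:conc}. Periodic solutions are constructed
in Section~\ref{S:per}, independently of Sections~\ref{S:cut}
and~\ref{S:conc}. A standard computation of the Green function is placed in
the Appendix.

\medskip

Throughout, $B_r(x)$ is the open ball of radius $r$ about $x$, and
$\Omega_R=\{Rx:x\in\Omega\}$. We write $\|\cdot\|_p$ for the $L_p$ norm over
the set on which the function is defined, and put $f(\tau)=|\tau|^{q-2}\tau$.
Function spaces are real.

\section{Some basic facts}\label{S:basic}

\subsection{Concentration}

Let $u_j\in L_q(\R^n)$ and $\|u_j\|_q=1$; functions given in a domain are
extended by zero. By the mass of a set we mean the integral of $|u_j|^q$ over
it. In the terminology of \cite{NS}, points $x_j$ form a \emph{concentration
sequence with weight} $\theta\in(0,1]$ if for every $\varepsilon>0$ there are
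$\rho>0$ and $\rho_j\to\infty$ such that, for all large $j$,
\begin{equation}\label{eq:def}
\bigg|\int_{B_\rho(x_j)}|u_j|^q\,dx-\theta\bigg|
+\bigg|\int_{\R^n\setminus B_{\rho_j}(x_j)}|u_j|^q\,dx-(1-\theta)\bigg|
<\varepsilon.
\end{equation}
Sequences that stay at bounded distance from each other are identified.

\subsection{Spectral fractional Laplacians}

Let $G\subset\R^n$ be a nonempty open set. Put $V=H^1(G)$ in the Neumann case
and $V=H^1_0(G)$ in the Dirichlet case. Let $A$ be the self-adjoint operator
in $L_2(G)$ generated by the form $\|\nabla v\|_2^2$, $v\in V$. The spectral
fractional Laplacian is $A^s$. For $u\in L_2(G)$ we set
$$
Q(u)=\|A^{s/2}u\|_2^2+\|u\|_2^2,
$$
with the value $+\infty$ outside the domain of $A^{s/2}$. By a
\emph{minimizer in $G$} we mean a function that attains
\begin{equation}\label{eq:lambda}
\lambda(G)=\inf\bigg\{\frac{Q(u)}{\|u\|_q^2}\,:\,
u\in L_2(G)\cap L_q(G),\ u\ne0\bigg\}.
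\end{equation}
If $G$ is a bounded Lipschitz domain, the domain of $Q$ is $H^s(G)$,
respectively $\widetilde H^s(G)$. It is compactly embedded in $L_q(G)$, so
minimizers exist.

The next lemma is the familiar description of fractional powers by Peetre's
$K$-functional.

\begin{lemma}\label{l:K}
For $u\in L_2(G)$, $\delta\ge0$ and $t>0$ put
$$
E_\delta(t,u)=\min_{v\in V}
\big(\|\nabla v\|_2^2+\delta\|v\|_2^2+t\|u-v\|_2^2\big).
$$
Then
\begin{equation}\label{eq:K}
\|(A+\delta)^{s/2}u\|_2^2
=\frac{\sin\pi s}{\pi}\int_0^\infty E_\delta(t,u)\,t^{s-2}\,dt.
\end{equation}
In particular, $Q(|u|)\le Q(u)$.
\end{lemma}

\begin{proof}
By the spectral theorem we may regard $A+\delta$ as multiplication by a
function $\mu\ge0$. The pointwise minimum of $\mu v^2+t(u-v)^2$ equals
$\frac{t\mu}{t+\mu}u^2$. It is attained at $v=\frac{t}{t+\mu}u$, which lies in
the domain of $A$. So \eqref{eq:K} follows from Tonelli's theorem and Euler's
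integral
$$
\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\mu\,t^{s-1}}{t+\mu}\,dt=\mu^s.
$$
Replacing $v$ by $|v|$ shows that $E_0(t,|u|)\le E_0(t,u)$, which gives the
last claim.
\end{proof}

\subsection{The Bernstein Theorem}\label{ss:B}

A function $m\in\CC^\infty(0,\infty)$ is completely monotone if
$(-1)^km^{(k)}\ge0$ for all $k\ge0$. By Bernstein's theorem, such a function
with $m(0+)=1$ is the Laplace transform of a probability measure on
$[0,\infty)$. Moreover, $m\circ b$ is completely monotone whenever $b>0$ and
both $m$ and $b'$ are completely monotone. For these two facts see
\cite[XIII.4]{F}. Taking $m(\tau)=(1+\tau)^{-1}$ and $b(\mu)=\mu^s$, we obtain
a probability measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:B}
\frac1{1+\mu^s}=\int e^{-t\mu}\,d\nu(t),\qquad\mu\ge0.
\end{equation}

\section{Cutoffs and averaging}\label{S:cut}

Fix $\chi\in\CC_0^\infty(B_1(0))$ with $\|\chi\|_2=1$, and put
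$\kappa=\|\nabla\chi\|_2^2$. Given $r>0$, consider the cutoffs
$$
\chi_y(x)=r^{-n/2}\chi\Big(\frac{x-y}{r}\Big),\qquad y\in\R^n.
$$
The function $\chi_y$ is supported in $B_r(y)$, and for every $x$
\begin{equation}\label{eq:chi}
\int_{\R^n}\chi_y^2(x)\,dy=1,\qquad
\int_{\R^n}\chi_y(x)\nabla\chi_y(x)\,dy=0,\qquad
\int_{\R^n}|\nabla\chi_y(x)|^2\,dy=\kappa r^{-2}.
\end{equation}

\begin{lemma}[on the average energy of cutoffs]\label{l:cut}
For every $u\in L_2(G)$ and $r>0$,
$$
\int_{\R^n}Q(\chi_yu)\,dy\le(1+\kappa^sr^{-2s})\,Q(u).
$$
\end{lemma}

\begin{proof}
Put $\delta=\kappa r^{-2}$. If $v\in V$, then $\chi_yv\in V$. Expanding the
square and using \eqref{eq:chi}, we get
\begin{align*}
\int_{\R^n}E_0(t,\chi_yu)\,dy
&\le\int_{\R^n}\big(\|\nabla(\chi_yv)\|_2^2+t\|\chi_y(u-v)\|_2^2\big)\,dy\\
&=\|\nabla v\|_2^2+\delta\|v\|_2^2+t\|u-v\|_2^2.
\end{align*}
Hence the left-hand side is at most $E_\delta(t,u)$. We multiply by $t^{s-2}$,
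integrate in $t$ and apply \eqref{eq:K} to both sides. Since
$(\mu+\delta)^s\le\mu^s+\delta^s$, the result is
$$
\int_{\R^n}\|A^{s/2}(\chi_yu)\|_2^2\,dy\le\|(A+\delta)^{s/2}u\|_2^2
\le\|A^{s/2}u\|_2^2+\delta^s\|u\|_2^2.
$$
It remains to add the identity $\int\|\chi_yu\|_2^2\,dy=\|u\|_2^2$.
\end{proof}

\section{Concentration Theorem}\label{S:conc}

In this section $G$ is an arbitrary nonempty open set, with either boundary
condition.

\begin{theorem}\label{t:key}
If $u\in L_q(G)$ and $Q(u)<\infty$, then for every $r>0$
\begin{equation}\label{eq:key}
\lambda(G)\,\|u\|_q^q\le(1+\kappa^sr^{-2s})\,Q(u)\,
\sup_{y\in\R^n}\|u\|_{L_q(G\cap B_r(y))}^{q-2}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:chi} and H\"older's inequality,
$$
\|u\|_q^q=\int_{\R^n}\int_G(\chi_yu)^2|u|^{q-2}\,dx\,dy
\le\int_{\R^n}\|\chi_yu\|_q^2\,\|u\|_{L_q(G\cap B_r(y))}^{q-2}\,dy.
$$
Now use $\lambda(G)\|\chi_yu\|_q^2\le Q(\chi_yu)$ and Lemma~\ref{l:cut}.
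\end{proof}

\begin{theorem}[Concentration Theorem]\label{t:conc}
Let $u$ be a minimizer in $G$ with $\|u\|_q=1$. There is a point $x_*$ such
that
\begin{equation}\label{eq:tail}
\int_{G\setminus B_\rho(x_*)}|u|^q\,dx\le C\rho^{-2s}
\qquad\mbox{for all }\rho>0,
\end{equation}
where $C$ depends only on $n$, $s$ and $q$. Consequently, normalized
minimizers $u_R$ in $\Omega_R$, $R\to\infty$, have exactly one concentration
sequence, and its weight is $1$.
\end{theorem}

\begin{proof}
Since $Q(u)=\lambda(G)>0$, these two factors cancel in \eqref{eq:key}. By
Bernoulli's inequality,
$$
\sup_y\int_{G\cap B_r(y)}|u|^q\,dx
\ge(1+\kappa^sr^{-2s})^{-\frac q{q-2}}
>1-\frac12\Big(\frac{r_0}{r}\Big)^{2s},
\qquad r_0^{2s}:=\frac{2q\kappa^s}{q-2}.
$$
For each $r\ge r_0$ choose a ball $B_r(y_r)$ whose mass exceeds
$1-\frac12(r_0/r)^{2s}$, and put $x_*=y_{r_0}$. The balls $B_r(y_r)$ and
$B_{r_0}(x_*)$ both have mass greater than $\frac12$, so they meet. Thus
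$B_r(y_r)\subset B_{3r}(x_*)$. This gives \eqref{eq:tail} with
$C=(3r_0)^{2s}$ for $\rho\ge3r_0$. For smaller $\rho$ the right-hand side of
\eqref{eq:tail} exceeds $1$.

Let $x_R$ be the points obtained in this way for $u_R$. By \eqref{eq:tail},
they satisfy \eqref{eq:def} with $\theta=1$. Let $z_R$ be any concentration
sequence, possibly for a subsequence of $u_R$, and let $\theta>0$ be its
weight. For some $\rho'$ and all large $R$, the ball $B_{\rho'}(z_R)$ has mass
at least $\theta/2$. It must meet $B_\rho(x_R)$ once $C\rho^{-2s}<\theta/2$.
Hence $|x_R-z_R|$ is bounded. Now \eqref{eq:tail} shows that the second
integral in \eqref{eq:def}, written for $z_R$, tends to zero, so $\theta=1$.
\end{proof}

\begin{rem}
Inequality \eqref{eq:key} also yields the non-vanishing theorem
\cite[Theorem 4.1]{NS}, which we did not need. Let $\Omega$ be a bounded
Lipschitz domain. As observed in \cite[Lemma 5.1]{NS}, dilating the critical
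Sobolev inequality gives $\|v\|_{2^*_s}^2\le C(\Omega)Q(v)$ in $\Omega_R$ for
$R\ge1$. Since also $\|v\|_2^2\le Q(v)$, H\"older's inequality shows that
$\inf_{R\ge1}\lambda(\Omega_R)>0$. So if $Q(u_R)$ is bounded and $\|u_R\|_q$
is bounded away from zero, the supremum in \eqref{eq:key} is bounded away from
zero for each fixed $r$.
\end{rem}

\section{Positive periodic solutions}\label{S:per}

\subsection{Reflections}

Let $\Omega$ be a fundamental domain in the sense of \cite{NS}, that is, a
bounded convex polyhedron whose successive reflections tile $\R^n$ like a
checkerboard. Fix any $R>0$, and let $W$ be the group generated by the
reflections in the faces of $\Omega_R$. The assumption means that the cells
$\gamma\Omega_R$, $\gamma\in W$, are pairwise disjoint and their closures
cover $\R^n$. The \emph{even extension} of a function $u$ on $\Omega_R$ is
defined almost everywhere by $U(\gamma x)=u(x)$, $x\in\Omega_R$,
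$\gamma\in W$.

By Bieberbach's theorem, the translations in a discrete cocompact group of
isometries of $\R^n$ form a lattice of rank $n$, which has finite index in the
group. Denote this lattice in $W$ by $\Lambda$, and put
$$
\T=\R^n/\Lambda,\qquad
\Lambda^*=\{\xi:\ \langle\xi,\ell\rangle\in2\pi\mathbb Z
\ \mbox{ for all }\ell\in\Lambda\},\qquad
\widehat U(\xi)=\int_\T U(x)e^{-i\langle\xi,x\rangle}\,dx.
$$
Even extensions are thus functions on $\T$. The Fourier transform of a
$\Lambda$-periodic function $U$ is a fixed multiple of
$\sum_{\xi\in\Lambda^*}\widehat U(\xi)\delta_\xi$, where $\delta_\xi$ is the
Dirac measure. Therefore, for $U\in L_q(\T)$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:F}
(1+|\xi|^{2s})\,\widehat U(\xi)=\widehat{f(U)}(\xi),\qquad\xi\in\Lambda^*.
\end{equation}

From now on $A$ is the Neumann Laplacian in $\Omega_R$. A \emph{least energy
solution} is a minimizer $u$ in $\Omega_R$ normalized by
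$\|u\|_q^{q-2}=\lambda(\Omega_R)$. Its Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int_{\Omega_R}\big(A^{s/2}u\cdot A^{s/2}\varphi+u\varphi\big)\,dx
=\int_{\Omega_R}f(u)\varphi\,dx,\qquad\varphi\in H^s(\Omega_R).
\end{equation}

\begin{lemma}[on reflection]\label{l:refl}
If $u\in H^s(\Omega_R)$ satisfies \eqref{eq:EL}, then its even extension $U$
satisfies \eqref{eq:F}.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_N$ represent the cosets $\Lambda\gamma$ in $W$. For
$\xi\in\Lambda^*$ put
$$
\varphi_\xi(x)=\sum_{k=1}^Ne^{-i\langle\xi,\gamma_kx\rangle}.
$$
The $\gamma_k$ are isometries, so $-\Delta\varphi_\xi=|\xi|^2\varphi_\xi$.
Each term depends only on the coset, and right multiplication by $\sigma\in W$
permutes the cosets. Hence $\varphi_\xi\circ\sigma=\varphi_\xi$. In
particular, $\varphi_\xi$ is even with respect to each face of $\Omega_R$, and
its normal derivative vanishes there. By Green's formula,
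$A\varphi_\xi=|\xi|^2\varphi_\xi$. Testing \eqref{eq:EL} with the real and
imaginary parts of $\varphi_\xi$, we get
$$
(1+|\xi|^{2s})\int_{\Omega_R}u\varphi_\xi\,dx
=\int_{\Omega_R}f(u)\varphi_\xi\,dx.
$$
The cells $\gamma_1\Omega_R,\dots,\gamma_N\Omega_R$ tile $\T$, so these two
integrals are $\widehat U(\xi)$ and $\widehat{f(U)}(\xi)$.
\end{proof}

\subsection{Smoothness and positivity}

The following lemma is derived from \eqref{eq:B} in the Appendix.

\begin{lemma}[on the Green function]\label{l:green}
There is a function $K\in L_{q/2}(\T)$ such that $K>0$ and
$\widehat K(\xi)=(1+|\xi|^{2s})^{-1}$ for all $\xi\in\Lambda^*$.
\end{lemma}

Thus \eqref{eq:F} is equivalent to the convolution equation
\begin{equation}\label{eq:conv}
U=K*f(U)\qquad\mbox{on }\T.
\end{equation}

\begin{lemma}[on regularity]\label{l:reg}
Every solution $U\in L_q(\T)$ of \eqref{eq:conv} is continuous. If it has no
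zeros, then $U\in\CC^\infty(\T)$.
\end{lemma}

\begin{proof}
Trigonometric polynomials are dense in $L_{q/2}(\T)$. So we can write
$K=P+K_0$, where $P$ is a real trigonometric polynomial and
$$
\beta:=\|K_0\|_{q/2}\,\|U\|_q^{q-2}<\frac1{q-1}.
$$
Put $Sv=K_0*(|U|^{q-2}v)$ and $g=P*f(U)$. Then $g$ is a trigonometric
polynomial, and \eqref{eq:conv} becomes $U-SU=g$. The inequalities of Young
and H\"older give
\begin{align*}
\|Sv\|_q&\le\|K_0\|_{q/2}\,\big\||U|^{q-2}v\big\|_{q/(q-1)}
\le\beta\|v\|_q,\\
\|Sv\|_\infty&\le\|K_0\|_{q/2}\,\big\||U|^{q-2}v\big\|_{q/(q-2)}
\le\beta\|v\|_\infty.
\end{align*}
In the second line $Sv$ is continuous, being a convolution of functions from
dual Lebesgue spaces. So $S$ is a contraction both in $L_q(\T)$ and in
$\CC(\T)$. The first property gives $U=\sum_{k\ge0}S^kg$, and the second shows
that this series converges in $\CC(\T)$.

Now suppose that $U$ has no zeros. Since $f$ is smooth away from the origin,
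$$
\Phi(v)=v-K_0*f(v)
$$
is a $\CC^\infty$ map from a neighborhood of $U$ in $\CC(\T)$ into $\CC(\T)$.
We have $\Phi(U)=g$, and $\Phi'(U)=I-(q-1)S$ is invertible because
$(q-1)\beta<1$. By the inverse function theorem, the restriction of $\Phi$ to
some neighborhood of $U$ has a $\CC^\infty$ inverse. For small $h\in\R^n$ the
translate $U(\cdot+h)$ lies in this neighborhood, by uniform continuity. As
$\Phi$ commutes with translations,
$$
U(\cdot+h)=\Phi^{-1}\big(g(\cdot+h)\big).
$$
The right-hand side is a $\CC^\infty$ function of $h$ with values in
$\CC(\T)$. Evaluating it at an arbitrary point $x$, we see that $U$ is
infinitely differentiable near $x$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\Omega$ be a fundamental domain, $R>0$, and let $u$ be any least energy
solution in $\Omega_R$. After a change of sign if necessary, its even
extension $U$ is a positive, periodic, infinitely smooth solution of
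\eqref{eq:main} in $\R^n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:K}, $|u|$ is also a least energy solution. By
Lemmata~\ref{l:refl} and~\ref{l:green}, both $U$ and $|U|$ satisfy
\eqref{eq:conv}, and by Lemma~\ref{l:reg} they are continuous. Since $K>0$ and
$U\not\equiv0$,
$$
|U|=K*|U|^{q-1}>0\qquad\mbox{everywhere on }\T.
$$
So $U$ has constant sign, and Lemma~\ref{l:reg} gives $U\in\CC^\infty(\T)$.
The Fourier coefficients of $U$ and $f(U)$ then decay faster than any power,
and \eqref{eq:F} shows that \eqref{eq:main} holds at every point.
\end{proof}

\begin{rem}
For large $R$ this solution is not constant. Indeed, by \eqref{eq:tail}, at
least half of $\int_{\Omega_R}|u|^q\,dx$ comes from a ball whose radius does
not depend on $R$.
\end{rem}

\section*{Appendix}

\subsubsection*{Proof of Lemma~\ref{l:green}}

Put $a=\frac n2\big(1-\frac2q\big)$. The assumption $2<q<2^*_s$ says exactly
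that $0<a<s$. Multiplying \eqref{eq:B} by $\mu^{a-1}$ and integrating, we find
\begin{equation}\label{eq:moment}
\Gamma(a)\int t^{-a}\,d\nu(t)
=\int_0^\infty\frac{\mu^{a-1}}{1+\mu^s}\,d\mu<\infty.
\end{equation}
In particular, $\nu(\{0\})=0$. The heat kernel of $\T$,
$$
p_t(x)=(4\pi t)^{-n/2}\sum_{\ell\in\Lambda}e^{-|x+\ell|^2/(4t)},\qquad t>0,
$$
is positive, with $\|p_t\|_1=1$ and $\widehat{p_t}(\xi)=e^{-t|\xi|^2}$. Its
Fourier series gives
$$
\|p_t\|_\infty\le|\T|^{-1}\sum_{\xi\in\Lambda^*}e^{-t|\xi|^2}
\le C(\Lambda)\,(1+t^{-n/2}).
$$
Hence
$$
\|p_t\|_{q/2}\le\|p_t\|_1^{2/q}\,\|p_t\|_\infty^{1-2/q}
\le C(\Lambda,q)\,(1+t^{-a}).
$$
Set $K=\int p_t\,d\nu(t)$. This function is positive. It belongs to
$L_{q/2}(\T)$ by Minkowski's inequality and \eqref{eq:moment}, and it has the
required Fourier coefficients by \eqref{eq:B}. \hfill$\square$

\end{document}
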